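\documentclass{llncs}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Re-embedding a $k$-Plane Graph into a Straight-line Drawing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Hong and Nagamochi gave a linear-time test for whether a 1-plane graph has a straight-line drawing with the same pairs of crossing edges. Their theorem is stated for circular instances, in which crossing edges are surrounded by crossing-free cycles.

In this paper, we remove the bound on the number of crossings per edge. We characterize by forbidden configurations all circular instances that have such a drawing. The test takes $O(mN)$ time, where $N$ is the size of the embedding and $m$ is the largest number of vertices in a set of edges connected by crossings; for 1-plane graphs $m\le 4$. We also prove that circularity cannot be dropped beyond the 1-plane case. Without it, the problem is NP-hard for 2-plane graphs and $\exists\mathbb{R}$-complete for 3-plane graphs.
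\end{abstract}

\section{Introduction}\label{se:introduction}

By F\'ary's Theorem~\cite{Fary}, the edges of a plane graph can always be straightened. This fails once crossings are allowed. An embedding is {\em $k$-plane} if no edge has more than $k$ crossings, and {\em straight-line drawable} ({\em SLD}) if it is homeomorphic to a straight-line drawing. Thomassen~\cite{Thomassen} characterized the SLD 1-plane embeddings by two forbidden configurations, which can be detected in linear time~\cite{HELP}.

Hong and Nagamochi~\cite{HN} allowed the embedding to change. An embedding $\gamma'$ of a graph is a {\em cross-preserving} embedding of $\gamma$ if the two have the same pairs of crossing edges. They solved the case $k=1$ of the following problem in linear time.

\medskip\noindent
{\bf Re-embedding a $k$-Plane Graph into a Straight-line Drawing}\\
{\bf Input:} A graph $G$ with a $k$-plane embedding $\gamma$.\\
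{\bf Question:} Does $\gamma$ have an SLD cross-preserving embedding?
\medskip

Their main theorem concerns {\em circular} instances, where the end-vertices of crossing edges lie on a crossing-free cycle. They showed that every 1-plane instance becomes circular, with the same answer, when an 8-cycle is added around each crossing.

Less is known for $k\ge2$; see Firbas~\cite{Firbas} for a recent account. Nagamochi~\cite{Nagamochi} characterized straight-line drawability for any $k$ when a biconnected plane spanning subgraph is given and its embedding is {\em fixed}. Da Lozzo et al.~\cite{SATR} asked whether prescribed crossing pairs can be realized by curves. They proved this NP-complete even if each set of edges connected by crossings has at most six edges. In our problem such a realization is part of the input. Schaefer~\cite{SchaeferFixed,SchaeferLocal} showed that several related straight-line problems stay complete for the existential theory of the reals, $\exists\mathbb{R}$, when their parameter is a constant of two or three digits.

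We prove three theorems.
\begin{itemize}
\item For circular instances, no bound on $k$ is needed. We give forbidden configurations and an $O(mN)$-time algorithm, with $m$ and $N$ as in the abstract (Theorem~\ref{th:main}). The case $m\le4$ contains the linear-time result of~\cite{HN}.
\item For general instances the problem is NP-hard when $k=2$, even with $m\le12$ (Theorem~\ref{th:two}).
\item For general instances it is $\exists\mathbb{R}$-complete for each $k\ge3$ (Theorem~\ref{th:three}).
\end{itemize}
Thus, unless $\mathrm{P}=\mathrm{NP}$, the problem is solvable in polynomial time exactly when $k\le1$. We do not determine whether the case $k=2$ belongs to NP, but Section~\ref{sec:conclusion} disproves the natural extension of Thomassen's theorem that would imply this.

\section{Plane $st$-Graphs and Demands}\label{sec:st}

This section provides the geometric tool. A {\em plane $st$-graph} is a connected simple plane graph $H$ whose vertices have distinct real numbers $x(v)$ with the following properties. The vertices $s$ and $t$ with the smallest and largest number lie on the outer face, and every other vertex has both a smaller and a larger neighbor. A biconnected plane graph has such a numbering for any two outer vertices $s,t$.

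We use the following standard facts~\cite{DETT}. Each inner face is bounded by two $x$-increasing paths with the same ends, its {\em upper} and {\em lower} path. The outer face is bounded by two increasing $s,t$-paths, the {\em top} and {\em bottom} path. We regard the outer face as two faces: one has the top path as its lower path, and the other has the bottom path as its upper path. The relation ``lies immediately below'' between faces is then acyclic.

A {\em demand} of a face $f$ is a pair of vertices $a,b$ of $f$ with $x(a)<x(b)$. It {\em spans} each vertex $w$ of $f$ with $x(a)<x(w)<x(b)$. A function $y$ {\em meets} the demand if, when each vertex $v$ is placed at $(x(v),y(v))$, every spanned vertex of the lower path is strictly below the segment $ab$ and every spanned vertex of the upper path is strictly above it. Equivalently, each such triangle $a,w,b$ is oriented as its vertices appear around $f$.

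A {\em section} of $H$ is a subgraph with at least three vertices that is a plane $uv$-graph under $x$ for some $u,v$, contains all edges of $H$ at its vertices other than $u,v$, and has only faces of $H$ as inner faces. Its top path lies on one face of $H$ above it, and its bottom path on a different face below it. The section inherits the demands of its inner faces, and those demands of these two faces that lie within the respective path. It is {\em closed} if every inner vertex of its top path is spanned by an inherited demand of the face above, and every inner vertex of its bottom path by one of the face below.

The next proof uses Tutte's barycentric method~\cite{Tutte}.

\begin{lemma}\label{le:demands}
If a plane $st$-graph $H$ with a set of demands has no closed section, then some function $y$ meets all demands.
\end{lemma}

\begin{proof}
We use induction on the number of vertices, which we may assume is at least three. Since $H$ itself is not closed, by symmetry its bottom path has an inner vertex $z$ that is spanned by no demand of the face below. Call $s,z,t$ the {\em corners}. Let $H^+$ arise from $H$ by adding edges $sz,zt$ below it and $st$ above it. If a demand $a,b$ spans $w$, then $a,w,b$ lie on one inner face $f$ of $H^+$.

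Place the corners at $(x(s),0)$, $(x(z),-1)$ and $(x(t),0)$. At each other vertex choose positive weights with sum 1 for its neighbors, and place the vertex at their weighted average. By the maximum principle this linear system has a unique solution.

\smallskip\noindent
{\em Claim.} If $H$ has three disjoint paths from $\{a,w,b\}$ to the corners, then the triangle $a,w,b$ is nondegenerate and oriented as around $f$.
\smallskip

Suppose that a nonconstant affine function $\phi$ vanishes at $a,w,b$. If $\phi\ge0$ at all corners, then $\phi\ge0$ everywhere, and a non-corner zero has only zeros as neighbors. Following the three paths, $\phi$ vanishes at all corners, which is impossible. The same applies to $-\phi$, so $\phi$ takes both signs at corners.

By the maximum principle, every component of $V^+=\{v\mid\phi(v)>0\}$ contains a corner. Hence $V^+$ is connected in $H^+$, and so is $V^-=\{v\mid\phi(v)<0\}$. Follow each of the three paths up to its first vertex that is a corner or has a neighbor with $\phi\ne0$. This vertex is a zero of $\phi$ and has neighbors in both $V^+$ and $V^-$ in $H^+$. The three initial subpaths on one side, and $V^+$, $V^-$ and a new vertex inside $f$ on the other, form a $K_{3,3}$-minor of a planar graph, a contradiction.

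So the triangle is nondegenerate for all positive weights, and its orientation does not depend on them. When the weights along the three paths tend to 1, the points $a,w,b$ tend to the corners at which the paths end. By planarity these corners have the same cyclic order as $a,w,b$ around $f$. This proves the claim.

\smallskip
Now choose the weights so that $x(v)$ is the weighted average of $x$ at every non-corner $v$. The solution is then $(x,y_0)$ for some $y_0$.

For a nonempty set $X$ of non-corners, let $N(X)$ be the set of its neighbors outside $X$. The smallest and largest vertex of $X$ show that $|N(X)|\ge2$. Call $X$ {\em flat} if $|N(X)|=2$. The union of two intersecting flat sets is flat, by submodularity of $|N(\cdot)|$. The union of two disjoint adjacent flat sets is flat too, since each has a neighbor in the other. Thus the maximal flat sets are pairwise disjoint and non-adjacent.

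Let $X$ be a maximal flat set. Then $X\cup N(X)$ induces a section $H_X$, because vertices inside its inner faces could otherwise be added to $X$. This section misses a corner, and its sections are sections of $H$. By induction some $y_X$ meets its demands. After subtracting an affine function of $x$, we may assume that $y_X$ vanishes on $N(X)$, and we extend it by zero. Put $y=y_0+\varepsilon\sum_X y_X$ for a small $\varepsilon>0$.

The triples covered by the claim keep their orientation. By Menger's theorem, every other triple $a,w,b$ lies in some $H_X$. Then $w\in X$, so the demand is inherited by $H_X$. By the maximum principle, $y_0$ is an affine function of $x$ on $H_X$. The triple therefore has the same orientation under $y$ as under $y_X$, as required. \qed
\end{proof}

\section{Re-embedding Circular Instances and Forbidden Configurations}\label{sec:forbidden}

The graph $G$ is simple. In an {\em embedding}, two edges share at most one point, which is a common end-vertex or a crossing, and no three edges cross at one point. For straight-line drawings the last condition can be restored by a small perturbation. Let $N$ be the total number of vertices, edges and crossings of $\gamma$.

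A {\em cluster} is a connected component of the crossing relation on the edges. A crossing-free edge is a {\em trivial} cluster. Let $V(K)$ be the set of end-vertices of a cluster $K$, and let $m=\max_K|V(K)|$. We call $(G,\gamma)$ {\em circular} if, for each nontrivial cluster $K$, some cycle $Q_K$ of crossing-free edges passes through all of $V(K)$. This includes the circular instances of~\cite{HN}, and all embeddings whose crossing-free edges form a biconnected spanning subgraph.

View any cross-preserving embedding on the sphere. The point set $K-V(K)$ is connected, so $K$ lies in one of the two discs bounded by $Q_K$. Hence two edges of $K$ cross exactly when their ends alternate on $Q_K$. Each block of $G$ is itself a circular instance. Until Section~\ref{sec:theorem} we assume that $G$ is biconnected with at least three vertices.

\subsection{Frames, Taut Arcs and Lenses}

A {\em frame} consists of a point on the sphere for each vertex and a closed disc $\Delta_K$ for each cluster $K$. The vertices in $\Delta_K$ are those of $V(K)$, and they lie on its boundary in the cyclic order of $Q_K$, in either direction. Two discs meet only in common vertices.

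The parts of the boundary of $\Delta_K$ between consecutive vertices are the {\em gaps} of $K$; a trivial cluster has two gaps. All gaps together form a plane multigraph $F$. It is biconnected because $G$ is, and as an abstract graph it is the same for all frames. Its faces other than the discs are called {\em empty}. Each gap lies on one disc and one empty face.

\begin{lemma}\label{le:frame}
Every cross-preserving embedding has a frame with $K\subseteq\Delta_K$ for all $K$. Its empty faces correspond to the faces of the embedding that are incident to at least two vertices of $G$, and have the same vertices.
\end{lemma}

\begin{proof}
Consider a nontrivial cluster $K$ alone, in its disc $D$ bounded by $Q_K$. Let $\varphi_K$ be the face of $K$ containing the complement of $D$. Since $K-V(K)$ is connected, the boundary of $\varphi_K$ visits each vertex of $V(K)$ once, in the order of $Q_K$.

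Any other face of $K$ is incident to at most one vertex, since a curve through it joining two vertices would disconnect $K-V(K)$ within $D$. As $G$ is biconnected and no other edge crosses $K$, the rest of $G$ lies in $\varphi_K$. Let $\Delta_K$ be the complement of $\varphi_K$, slightly thickened except at the vertices, and thicken crossing-free edges in the same way. The faces of the embedding that are not inside a disc shrink to the empty faces. Each of these has at least two vertices, because $F$ has no loops. \qed
\end{proof}

Two vertices $u,v\in V(K)$ divide the boundary of $\Delta_K$ into two {\em $u,v$-arcs}. An arc $\alpha$ is {\em taut} if each of its points other than $u,v$ lies, along $\alpha$, strictly between the ends of some edge of $K$ that has both ends on $\alpha$. For example, both arcs are taut when $uv\in K$.

A pair $\{u,v\}$ is {\em shared} if it belongs to two clusters $K\neq K'$. A $u,v$-curve through $\Delta_K$ and one through $\Delta_{K'}$ divide the sphere into two regions, each containing one $u,v$-arc of either cluster. A region whose two arcs are both taut is a {\em lens} at $\{u,v\}$. The gaps and empty faces in a lens do not depend on the choice of the curves.

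\begin{lemma}\label{le:lens}
In the frame of a straight-line cross-preserving drawing, the outer face corresponds to an empty face that lies in every lens.
\end{lemma}

\begin{proof}
The outer face is incident to the corners of the convex hull, so it corresponds to an empty face. Suppose that a lens with arcs $\alpha,\alpha'$ of $K,K'$ does not contain it.

Let $S$ be the set of edges of $K$ with both ends on $\alpha$, and define $S'$ likewise. Take a minimal subset of $S$ witnessing that $\alpha$ is taut. Its first edge starts at $u$, its last edge ends at $v$, and consecutive edges have alternating ends and so cross. Hence the union of $S$ contains a $u,v$-curve through $\Delta_K$ that avoids all other vertices. The same holds for $S'$.

The lens is the bounded region between these two curves. So no inner vertex of $\alpha$ or $\alpha'$ is a corner of the convex hull of $S\cup S'$. This hull is therefore the segment $uv$, and an edge of $S$ at $u$ overlaps an edge of $S'$ at $u$, a contradiction. \qed
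\end{proof}

\subsection{Hidden Gaps}

Let $p=\{u,v\}$ be a shared pair. Two gaps belong to the same {\em piece} of $p$ if they are connected in $F$ through vertices other than $u,v$. Since $F$ is biconnected, in each frame the pieces lie in a cyclic order around $u$. Consecutive pieces are separated by a face containing $u$ and $v$, and every such face occurs in this way.

Each cluster containing $p$ joins the two pieces that contain its $u,v$-arcs. A maximal group of pieces joined in this way is a {\em chain}. Either there is one cyclic chain, or the chains are paths separated by empty faces. Pieces and chains do not depend on the frame.

Start in the piece of a gap $g$ and go once around $u$. On passing through the disc of a cluster containing $p$, write $L$ if the arc by which we enter is taut, and then $R$ if the arc by which we leave is taut. A lens avoiding $g$ corresponds to an $R$ followed later by an $L$. Therefore
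\begin{equation}\label{eq:word}
\text{every lens at $p$ contains $g$}\iff\text{the word belongs to }L^*R^*.
\end{equation}
For 1-plane embeddings, such words appear in Firbas~\cite{Firbas}. Reading in the opposite direction reverses a word and exchanges its letters, which preserves $L^*R^*$.

Let $A$ be the part of the word read before we leave the chain of $g$, and $B$ the part read after we re-enter it. For a cyclic chain, $AB$ is the whole word. Let $W$ be the concatenation of the words of those other chains that contain both letters. We say that $p$ {\em hides} $g$ if
\[
AWB\notin L^*R^*.
\]
This does not depend on the frame. Indeed, if two chains contribute to $W$, then $g$ is always hidden. If exactly one does, then $g$ is not hidden precisely when $A\in L^*$, $W\in L^+R^+$ and $B\in R^*$, and reversing the chain does not affect this. A gap that no shared pair hides is {\em visible}.

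In every frame, $AWB$ is a subsequence of the word in (\ref{eq:word}). Lemmas~\ref{le:frame} and~\ref{le:lens} thus give the following.

\begin{lemma}\label{le:outer}
If a vertex $z$ lies on the outer face of a straight-line cross-preserving drawing, then some gap incident to $z$ is visible.
\end{lemma}

\subsection{Forbidden Configurations}\label{sec:theorem}

Now let $G$ be arbitrary, and define gaps within each block that has at least three vertices. A vertex $z$ of such a block is {\em buried} in it if all gaps of the block at $z$ are hidden. A {\em forbidden configuration} is one of the following:
\begin{enumerate}
\item[(i)] a block all of whose vertices are buried in it; or
\item[(ii)] two blocks $B_1,B_2$ in the same connected component such that, for $i=1,2$, the vertex $z_i$ of $B_i$ nearest to the other block is buried in $B_i$.
\end{enumerate}

\begin{theorem}\label{th:main}
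A circular instance, with any number of crossings per edge, has an SLD cross-preserving embedding if and only if it contains no forbidden configuration. In $O(mN)$ time one can find a forbidden configuration, or the rotation system and outer face of such an embedding. If no three edges cross pairwise, the order of crossings along each edge is found within the same time.
\end{theorem}

\noindent{\bf Proof of necessity:}
Consider a straight-line cross-preserving drawing. Lemma~\ref{le:outer} excludes (i). In case (ii), $z_1$ is not on the outer face of the drawing of $B_1$. Edges of different blocks do not cross, so $B_2-z_1$ lies in a face of $B_1$ incident to $z_1$, which is bounded. Likewise $B_1-z_2$ lies in a bounded face of $B_2$. Then the convex hull of $B_1\cup B_2$ has at most one corner, which is absurd.

\smallskip\noindent{\bf Proof of sufficiency:}
This is given, together with the algorithm, in Sections~\ref{sec:biconnected} and~\ref{sec:one}.

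\begin{remark}
For 1-plane graphs, two cycles always certify a negative answer~\cite{HN}. For 2-plane graphs no bounded number of shared pairs suffices in (i). Take a cycle on $\mathbb{Z}_{2r}$ with $r\ge4$, and draw the edge $\{j,j+3\}$ inside for even $j$ and outside for odd $j$. These edges form two clusters. The long arc from $j+3$ to $j$ is taut in both, so every gap is hidden. But an arc with end $u$ that is taut in both clusters contains $u+3$ and $u-3$, so each pair hides only $O(1)$ gaps.
\end{remark}

\section{Biconnected Case}\label{sec:biconnected}

In this section $(G,\gamma)$ is circular and $G$ is biconnected with at least three vertices.

\subsection{Eliminating Lenses}

\begin{lemma}\label{le:rearrange}
If a gap $g$ is visible, then in some frame every lens contains $g$.
\end{lemma}

\begin{proof}
Start with the frame of $\gamma$ and treat the shared pairs $p$ one at a time. Each chain not containing $g$ occupies a region bounded by two curves through empty faces, so these chains can be permuted and reflected. Move those that do not contribute to $W$ directly behind $A$. Reflect them as needed so that all their letters are $R$ if $A$ contains an $R$, and $L$ otherwise. Since $AWB\in L^*R^*$, the new word is in $L^*R^*$.

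Let $q\ne p$ be another shared pair. It has a vertex outside $p$, so the discs of all clusters containing $q$ lie in the region of a single chain of $p$. Either this chain contains $g$ and is not moved, or its region is moved by a homeomorphism and $g$ stays outside it. In both cases the same lenses at $q$ contain $g$ as before. Thus treating $p$ does not affect $q$, and (\ref{eq:word}) completes the proof. \qed
\end{proof}

\subsection{Drawing a Frame}

The next lemma is a version of Nagamochi's theorem for a fixed frame~\cite{Nagamochi}. We derive the form we need from Lemma~\ref{le:demands}.

\begin{lemma}\label{le:draw}
Suppose that every lens of a frame contains the gap $g$, and let $z$ be an end of $g$. Then $G$ has a straight-line cross-preserving drawing with this frame, in which the empty face at $g$ is the outer face and $z$ is the unique leftmost vertex.
\end{lemma}

\begin{proof}
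Subdivide every gap once, and take the empty face at $g$ as the outer face. Number the resulting graph $H$ as a plane $st$-graph, where $s=z$ and $t$ is the other end of $g$. Make each edge of $H$ a demand of its incident inner faces, and each edge of a cluster $K$ a demand of the face $\Delta_K$.

Every edge of $H$ has a subdivision vertex as an end, and such a vertex has exactly one smaller and one larger neighbor. Hence no edge of $H$ has the same ends as another increasing path.

Suppose that $H$ has a closed section with ends $u,v$. By the last observation, its top and bottom paths both have inner vertices. For the same reason, the inherited demands spanning these vertices are not edges of $H$, so they are edges of $G$. The top path is thus a taut $u,v$-arc of the disc above it, and the bottom path is a taut $u,v$-arc of the disc below it. They determine a bounded lens, which does not contain $g$, a contradiction.

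By Lemma~\ref{le:demands}, some $y$ meets all demands. The demands given by the edges of $H$ put the lower path of each inner face strictly below its upper path, except at their ends. So $H$ is drawn without crossings, with its given embedding, and each inner face is a simple polygon. The remaining demands make each edge of $K$ a diagonal of the polygon $\Delta_K$. Two diagonals of a simple polygon cross exactly when their ends alternate. The drawing of $G$ is therefore cross-preserving. \qed
\end{proof}

The frame determines the rotation system of this drawing. If no three edges cross pairwise, then the edges crossing a given edge do not cross each other, and the frame determines their order too. In that case each cluster is embedded in its disc as in $\gamma$, up to reflection.

\subsection{Running Time}

\begin{lemma}\label{le:time}
All visible gaps, and the frame of Lemma~\ref{le:rearrange} for one given visible gap, can be computed in $O(mN)$ time.
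\end{lemma}

\begin{proof}
By Lemma~\ref{le:frame}, the frame of $\gamma$ is obtained by traversing the faces of $\gamma$.

{\em Taut arcs.} For each cluster $K$ and each $u\in V(K)$, move $v$ once around $\Delta_K$ starting from $u$. Keep on a stack the inner vertices of the current arc that are not yet between the ends of an edge within the arc. For each edge $av$ with $a$ on the arc, pop the vertices after $a$. An arc with inner vertices is taut exactly when the stack is empty, and a single gap is taut exactly when $K$ is trivial. This takes $O(m|K|)$ time for $K$.

{\em Pieces.} There are $O(mN)$ pairs $\{u,v\}$ that lie in a cluster. The vertex--face incidence graph of $F$ is simple and planar, so it can be oriented with bounded out-degree in linear time~\cite{CE}. A face containing $u$ and $v$ either is an out-neighbor of one of them or has both as out-neighbors. Faces of the first kind are found in $O(1)$ time per pair, and the second kind gives $O(N)$ triples in total. Radix sorting now lists, for each pair, its common faces in their order around $u$. Each piece is represented by two consecutive faces of the list.

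Whether $AWB\in L^*R^*$ depends only on whether each factor contains an $L$, an $R$, and an $R$ before an $L$. So a scan of each chain in both directions finds the pieces whose gaps are hidden.

{\em Marking gaps.} Form the graph whose nodes are the gaps, with one edge for each angle between two gaps in a face of $F$. It is connected and 4-regular, and we fix an Euler tour. A piece is left by exactly four edges, namely the angles at $u$ and $v$ in its two neighboring faces. It therefore occupies two intervals of the tour, found in $O(1)$ time. Prefix sums give the union of the intervals of all hidden pieces.

{\em Rearranging.} Add to each disc of the subdivided frame a vertex adjacent to its whole boundary. The chains of a pair $p$ are the split components of this graph at $p$. Build its SPQR tree in linear time~\cite{BT,GM} and root it at $g$. The operation of Lemma~\ref{le:rearrange} at $p$ reflects some subtrees and possibly permutes the children of a P-node. Different pairs do not interfere, so all choices can be computed from the initial frame. One top-down pass performs them, carrying the parity of the number of reflections as in~\cite{HN}. \qed
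\end{proof}

\section{One-connected Case}\label{sec:one}

We finish the proof of Theorem~\ref{th:main}, joining blocks at cut-vertices as in~\cite{HN}. Connected components can be drawn side by side, so let $G$ be connected. Apply Lemma~\ref{le:time} to each block with at least three vertices. This finds all buried vertices and any configuration (i). Suppose that there is none.

Let $T$ be the tree of blocks and cut-vertices. For each cut-vertex $z$ buried in a block $B$, let $T(B,z)$ be the component containing $B$ after the edge $Bz$ is deleted from $T$. If two of these subtrees are disjoint, their blocks form a configuration (ii). Otherwise all of them have a common node, by the Helly property of subtrees. A subtree $T(B,z)$ that contains a cut-vertex contains all blocks at that vertex, so some block $B_0$ is a common node.

To find $B_0$ or two disjoint subtrees, root $T$ at any block. If some $T(B,z)$ avoids the root, choose one with $B$ deepest. Every subtree in our family that avoids this $B$ is disjoint from $T(B,z)$. Two traversals of $T$ therefore suffice.

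Root $T$ at $B_0$. Then $B_0$ has a vertex that is not buried, and in every other block the parent cut-vertex is not buried. By Lemmas~\ref{le:rearrange} and~\ref{le:draw}, each block has a straight-line cross-preserving drawing in which this vertex is the unique leftmost one. For single edges this is trivial.

Add the blocks from the root downwards. The drawing of a new block lies in a cone of angle less than $\pi$ with apex at its parent cut-vertex $z$. An orientation-preserving affine map sends it into a small empty triangle at $z$, in any chosen angle of the current drawing. This creates no crossings. The algorithm only has to splice the rotations at $z$, so its total time is $O(mN)$. This proves Theorem~\ref{th:main}.

\section{Non-circular Case}\label{sec:hard}

Both reductions use Whitney's theorem that a triconnected planar graph has a unique embedding on the sphere up to reflection.

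\subsection{Two Crossings per Edge}

We encode a truth value by the order of two parallel paths. This encoding and the two states of the splitter below follow Da Lozzo et al.~\cite{SATR}. We also need a gadget that constrains straight-line drawings but not drawings with curves.

A {\em gadget} is a cluster with edges $e_1,e_2,\ldots$, where one end of $e_j$ is called {\em port} $j$. The edges have distinct ends unless stated otherwise. The ports are paired into {\em wires}, listed in a prescribed cyclic order.
\begin{itemize}
\item The {\em splitter} has six edges, and $e_j$ crosses $e_{j\pm1}$ modulo 6. Its wires are $\{1,4\},\{3,6\},\{5,2\}$.
\item The {\em coupler} has four edges, and $e_j$ crosses $e_{j\pm1}$ modulo 4. The non-port ends of $e_1$ and $e_3$ coincide. Its wires are $\{1,2\},\{3,4\}$.
\item The {\em clause gadget} has six edges, and $e_j$ crosses $e_{j+1}$ for $1\le j\le5$. The non-port ends of $e_1$ and $e_6$ are one vertex $d$. Its wires are $\{1,2\},\{3,4\},\{5,6\}$.
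\end{itemize}
A {\em state} is a cyclic order of the ports in which each wire is consecutive and the wires have the prescribed order. An embedding {\em shows} the state if all ports lie on one face, in this order clockwise around the gadget.

\begin{lemma}\label{le:gadgets}
The gadgets have the following properties. In each existence statement the ports lie on the outer face.
\begin{enumerate}
\item[{\rm(i)}] Embeddings of the splitter show only the states $(1,4,3,6,5,2)$ and $(4,1,6,3,2,5)$. Both have straight-line drawings.
\item[{\rm(ii)}] All four states of the coupler have embeddings. Exactly $(2,1,3,4)$ and $(1,2,4,3)$ have straight-line drawings.
\item[{\rm(iii)}] No embedding of the clause gadget shows $(1,2,3,4,5,6)$. The other seven states have straight-line drawings.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The parts of the edges between crossings form a simple closed curve. At the crossing of $e_j$ and $e_{j+1}$, both loose ends leave the curve on the same side. In the direction of increasing indices, the end of $e_{j+1}$ comes first. So the order of the ports arises, up to reversal, from $(1,\ldots,6)$ by exchanging disjoint pairs of cyclic neighbors.

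The two ports of a wire start at distance three, and become adjacent only if both move. Hence all ports move, which leaves the two stated orders. Their reversals have the wrong order of wires. For the drawings, slightly prolong the sides of a hexagon whose corners are alternately convex and reflex, and take the ends at the convex corners as ports. Shifting the labels by one changes the state.

(ii) Draw the closed curve as in (i), with the loose ends at $e_1\cap e_2$ and $e_3\cap e_4$ outside as ports and the other ends inside. Join the inner ends of $e_1$ and $e_3$. This shows $(2,1,4,3)$, and its mirror image shows $(1,2,3,4)$.

In a straight-line drawing, the disjoint segments $e_2,e_4$ meet $e_1$ and $e_3$ in the same order from their common end. The boundary of the outer face runs from port 1 along the farther of these segments to port 3, so these ports are adjacent. Choosing the ports of $e_2$ and $e_4$ on the sides of $e_1$ and $e_3$, respectively, gives $(2,1,3,4)$ or its mirror image $(1,2,4,3)$.

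(iii) Suppose that $(1,\ldots,6)$ is shown. Split $d$ into ends $d_1$ of $e_1$ and $d_6$ of $e_6$. The drawing becomes a tree, and two edges cross exactly when their ends alternate around it. As the ports were on one face, we can list the ends around the tree starting at $d_1$ so that all ports precede $d_6$.

Port 1 precedes port 6, because $e_1$ and $e_6$ do not cross. The connected set $e_1\cup e_2\cup e_3$ avoids $e_6$, and $e_3\cup\cdots\cup e_6$ avoids $e_1$, so port 3 lies between ports 1 and 6. The ports are therefore listed as $1,\ldots,6$. By induction, for $j\le5$ neither end of $e_j$ comes after port $j$: this holds for $e_1$, and $e_{j+1}$ can cross $e_j$ only if its non-port end precedes port $j$. But both ends of $e_6$ come after port 5, so $e_6$ does not cross $e_5$, a contradiction.

For the other states, draw $e_j=s_jt_j$ with the ends on a circle in the order
\[
d=s_1,\ s_2,\ t_1,\ s_3,\ t_2,\ s_4,\ t_3,\ s_5,\ t_4,\ s_6,\ t_5,\ t_6=d.
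\]
For a wire $\{j,j+1\}$ whose ports are to be exchanged, take $t_j,s_{j+1}$ as ports. For any other wire take $t_j,t_{j+1}$ if it precedes the first exchanged wire, and $s_j,s_{j+1}$ otherwise. This gives the required order, and $d$ is not a port. \qed
\end{proof}

\begin{theorem}\label{th:two}
It is NP-hard to decide whether a 2-plane embedding has an SLD cross-preserving embedding, even if every cluster has at most six edges.
\end{theorem}

\begin{proof}
Satisfiability is NP-complete for formulas in which each clause has three distinct variables and the variable--clause incidence graph is planar and triconnected~\cite{Kratochvil}. Embed this graph, and split each variable node into a plane tree of nodes of degree 3. This preserves triconnectivity. Subdivide each edge at a clause node once, and call the result $\Lambda$.

Put a splitter at each variable node, a coupler at each subdivision node, and a clause gadget at each clause node. Assign the wires to the incident edges in clockwise order. For each edge of $\Lambda$, join the ports of its two wires by two crossing-free paths of length $\ell$, where $\ell$ is specified below.

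Call the states in Lemma~\ref{le:gadgets}(i) {\em true} and {\em false}. When two paths run side by side, the order of the ports at one end determines the order at the other. We may choose either of the two correspondences by choosing which ports to join. By Lemma~\ref{le:gadgets}(ii), a straight-line coupler also passes the order on. Join the ports so that adjacent splitters have equal states and so that, with straight-line couplers, a wire of a clause gadget is exchanged exactly when its literal is true. This defines $G$.

To obtain the input $\gamma$, draw all splitters in the true state and all clause gadgets with all wires exchanged. Draw each coupler in the state that then fits, using Lemma~\ref{le:gadgets}(ii). This embedding is 2-plane, and its nontrivial clusters are the gadgets.

Suppose that the formula is satisfiable. By Lemma~\ref{le:gadgets}, all gadgets have straight-line drawings in matching states. Take a planar orthogonal drawing of the embedded graph $\Lambda$ with polynomially many bends~\cite{DETT}. Put small copies of the gadgets at its nodes and route the paths along its edges. Only finitely many local situations occur at a node, so $O(1)$ further bends per path suffice to reach the ports. For a polynomial $\ell$ independent of the assignment, this is a straight-line drawing of $G$.

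Conversely, take a straight-line cross-preserving drawing. Deleting a node leaves $\Lambda$ connected, so everything outside a gadget lies in one face of that gadget. Contract the complement of this face to a point, for each gadget. We obtain an embedding on the sphere of $\Lambda$ with all edges doubled. Deleting two adjacent nodes also leaves $\Lambda$ connected, so the two copies of an edge bound a face. By Whitney's theorem, after a reflection if necessary, every gadget shows a state. By Lemma~\ref{le:gadgets}, the splitters define a truth assignment, the couplers transmit it, and every clause has a true literal. \qed
\end{proof}

\subsection{Three Crossings per Edge}

An arrangement of pseudolines is {\em simple} if no three of them meet in a point, and {\em stretchable} if it is homeomorphic to an arrangement of lines. Deciding whether a simple arrangement is stretchable is $\exists\mathbb{R}$-complete~\cite{Mnev,Shor}. We replace the pseudolines by thin convex sets, an idea also used for intersection graphs~\cite{SchaeferConvex}. The point here is that convexity can be enforced by short edges with few crossings.

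\begin{theorem}\label{th:three}
For every $k\ge3$, it is $\exists\mathbb{R}$-complete to decide whether a $k$-plane embedding has an SLD cross-preserving embedding.
\end{theorem}

\begin{proof}
Whether two segments cross is expressed by polynomial inequalities in the coordinates, so the problem is in $\exists\mathbb{R}$.

{\em Construction.} Take a simple arrangement of at least three pseudolines, with all crossings inside a circle. Within the circle, replace each pseudoline by a narrow strip with two {\em borders}. Strips $i$ and $j$ meet in a quadrilateral $Q_{ij}$, and no three strips meet. The borders and the circle form a simple plane graph $\Gamma$.

This graph is triconnected. Indeed, each crossing has four paths to the circle along its borders, disjoint apart from the crossing itself, so one survives the deletion of two other nodes. The rest of the circle stays connected unless both deleted nodes are on it, and in that case it is connected through the crossings.

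An edge of $\Gamma$ between two crossings is a {\em link}. Its {\em outside face} is the incident face on the side away from its own strip. We define $G$ and $\gamma$ as follows.
\begin{itemize}
\item The circle is a crossing-free cycle. Its vertices are the ends of the borders and one subdivision vertex between any two consecutive ends.
\item At each crossing of $\Gamma$, draw two short crossing edges, called {\em bars}, along the two borders. Prolong the first and last bar of a border to its ends on the circle.
\item Along each link, draw a {\em link edge} that crosses the two adjacent bars of the same border. At each of these crossings, both loose ends lie in the outside face.
\item In each face that is the outside face of some link, put a {\em center} vertex. Join it by crossing-free edges to both ends of every link edge with this outside face, and to the subdivision vertices on this face.
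\end{itemize}
Bars have at most three crossings and link edges have two, so $\gamma$ is 3-plane.

Every center is attached to at least two edges of $\Gamma$. If its face meets the circle, these are a link and an edge of the circle. Otherwise its face either lies in no strip and is the outside face of all its links, or lies in one strip and is the outside face of the two links across that strip.

\smallskip
{\em From lines to a drawing.} Suppose that the arrangement consists of lines. Take thin straight strips, and replace a large circle by the polygon through the ends of the borders. All inner faces of $\Gamma$ are convex; place the centers in their interiors. In coordinates in which a strip is $|y|\le\delta$, bend its borders to the parabolas $y=\pm(\delta-\eta x^2)$.

Draw each bar on the tangent at its crossing, and each link edge on the tangent at the middle of its link. Consecutive tangents meet halfway, in $x$, between their points of contact. Prolong both edges past this point by a tenth of the length of the link. The loose ends then point away from the strip. As $\eta\to0$, these edges converge to parts of the straight borders, and the edges from the centers meet those borders only at their ends. For small $\eta>0$ this is a straight-line drawing of $\gamma$.

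\smallskip
{\em From a drawing to lines.} Take any straight-line cross-preserving drawing. Each bar has two {\em attachments}: its crossings with link edges, or one such crossing and its end on the circle. Contract each pair of crossing bars to a point, leaving out a short piece at any end on the circle. Together with the middle parts of the link edges and the circle, this gives an embedding of $\Gamma$ on the sphere. By Whitney's theorem it is the original one, up to reflection.

In particular, the attachments of two crossing bars alternate around their union. So the parts of the two bars between their attachments cannot be disjoint, and the bars cross between their attachments. These parts, the middle parts of the link edges and the circle thus form a polygonal drawing $\Gamma'$ of $\Gamma$, with the original faces.

A center, its edges and the loose ends of the link edges joined to it lie in one face of $\Gamma'$. This face shares two edges of $\Gamma$ with the intended face. As $\Gamma$ is triconnected, it is the intended face. Hence, wherever a link bends from a link edge to a bar, the straight continuation of the link edge enters the outside face. The angle on the side of the strip is therefore less than $\pi$.

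Let $P_i$ be the region of $\Gamma'$ corresponding to strip $i$, from its first quadrilateral to its last, inclusive. Its boundary consists of links whose outside faces are not in $P_i$; this also holds for the two links at its ends. At a crossing of bars, the boundary either goes straight or encloses just one of the four angles. So all angles of $P_i$ are at most $\pi$, and $P_i$ is a bounded convex polygon. Consequently $Q_{ij}=P_i\cap P_j$ is convex too.

Join interior points of the two end links of $P_i$ by a segment $\sigma_i$. It runs through the interior of $P_i$ and passes through the disjoint sets $Q_{ij}$ in their original order. Within $Q_{ij}$, the segments $\sigma_i$ and $\sigma_j$ join the two different pairs of opposite sides. So they cross there, with the same rotation as the pseudolines, up to the global reflection. The lines supporting the $\sigma_i$ thus have the same orders of crossings and the same rotations as the given arrangement, which is therefore stretchable. \qed
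\end{proof}

For a stretchable arrangement, the proof draws $\gamma$ itself. Hence it is also $\exists\mathbb{R}$-hard to decide whether a given 3-plane embedding is SLD.

\section{Concluding Remarks}\label{sec:conclusion}

Two questions remain open. One is whether the factor $m$ in Theorem~\ref{th:main} can be removed. The other is whether the problem for $k=2$ is in NP.

An embedding is {\em pseudolinear} if its edges extend to an arrangement of pseudolines. Consider a cycle in the plane graph obtained by turning crossings into vertices. Call a vertex of the cycle a {\em rainbow} if the edges at it in the closed interior of the cycle are parts of distinct edges of $G$. Arroyo, Bensmail and Richter~\cite{ABR} proved that an embedding is pseudolinear if and only if every cycle has at least three rainbows, and that this can be tested in polynomial time. They observed that, by Thomassen's theorem, pseudolinear 1-plane embeddings are SLD. The same statement for 2-plane embeddings would put our problem in NP, but it is false. A related 3-plane example is due to Nagamochi~\cite{Nagamochi}.

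\begin{proposition}
Some 2-plane embedding with ten edges is pseudolinear but not SLD.
\end{proposition}

\begin{proof}
Draw spokes $oh_i$, $i\in\mathbb{Z}_5$, in this order around $o$. From each $h_{i+2}$, draw an edge that crosses $oh_{i+1}$ at $b_{i+1}$, then crosses $oh_i$ at $a_i$, and ends at a new vertex. Let $a_i$ lie between $o$ and $b_i$, so that there are no other crossings.

Ignoring the loose ends, the inner faces are $(o,a_i,b_{i+1},a_{i+1})$ and $(a_i,b_i,h_{i+1},b_{i+1})$. Assign to them the formal angles $(72^\circ,30^\circ,78^\circ,180^\circ)$ and $(150^\circ,102^\circ,6^\circ,102^\circ)$. The angles sum to $360^\circ$ in each face and around $o$ and each $a_i$. At a crossing, the angles on one side of an edge sum to $180^\circ$ whenever they all belong to inner faces. By Euler's formula, the inner angles of a cycle of length $r$ sum to $(r-2)180^\circ$. So at least three of them are less than $180^\circ$, and their vertices are rainbows. The embedding is pseudolinear.

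Suppose that it is drawn with straight lines and $o$ at the origin. Write $a_i=\alpha_ih_i$ and $b_i=\beta_ih_i$ with $0<\alpha_i<\beta_i$. Since $b_{i+1}$ lies between $a_i$ and $h_{i+2}$,
\[
h_{i+1}=p_ih_i+q_ih_{i+2},\qquad 0<p_i<\alpha_i/\beta_{i+1},\quad q_i>0.
\]
Hence $\prod p_i<1$. Put $E_i=\det(h_i,h_{i+1})$ and $D_i=\det(h_i,h_{i+2})$. Then $E_{i+1}=p_iD_i$ and $E_i=q_iD_i$. These determinants are nonzero and have one sign, which we may take to be positive. The Pl\"ucker relation gives
\[
D_iD_{i+1}=E_iE_{i+2}-D_{i+3}E_{i+1}<E_iE_{i+2}.
\]
Multiplying over $i$, we get $\prod D_i<\prod E_i$. This means $\prod p_i>1$, a contradiction. \qed
\end{proof}

\end{document}
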